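\documentclass[11pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\vol}{\operatorname{vol}}
\title{Spaces of splitting spheres for surface links in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} For every split link of 2-spheres in $S^4$, the space of splitting spheres has infinitely many components and has homotopy groups of infinite rank in every positive degree. The same holds for every split ribbon surface link. This extends Tatsuoka's theorem on the 2-component unlink from $\pi_0$ to all degrees.

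\section{Introduction}

\noindent This paper concerns the homotopy groups of the space of all \emph{splitting spheres} of a surface link.

\begin{defn}
A \emph{split surface link} is a closed orientable surface $K=K_1\sqcup K_2\subset S^4$, where $K_1$ and $K_2$ are nonempty, possibly disconnected, and on opposite sides of the equator $\Sigma$. A \emph{splitting sphere} is a submanifold of $S^4\setminus K$ that is diffeomorphic to $S^3$ and separates $K_1$ from $K_2$. Let $\cS(K)$ be the space of splitting spheres, with the $C^\infty$ topology and base point $\Sigma$.
\end{defn}

\noindent A classical split link of two knots has only one splitting sphere up to isotopy; see \cite{BB} for spaces of splitting spheres in dimension 3. Hughes, Kim and Miller \cite{HKM} found that $\cS(K)$ is disconnected for unlinks of surfaces of large enough genus. Tatsuoka \cite{Ta} proved that $\pi_0\cS(K)$ is infinite for the unlink of two 2-spheres. Kim, Nahm and Tatsuoka gave a second proof \cite{KNT1}, and reached the same conclusion when $K_1$ is any surface and $K_2$ is unknotted of positive genus \cite{KNT2}. These results all concern $\pi_0$. We prove that the same phenomenon occurs in every degree, for a class of links containing all of the above.

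\begin{theorem}\label{main}
Let $K=K_1\sqcup K_2$ be a split surface link. Suppose that
\begin{enumerate}
\item[(a)] each of $K_1$ and $K_2$ has a component that is a 2-sphere, of any knot type; or
\item[(b)] $S^4\setminus K$ contains an embedded 2-sphere that is not null-homologous.
\end{enumerate}
Then $\pi_0\cS(K)$ is infinite, and for every $k\ge1$ the group $\pi_k\cS(K)$ contains a free abelian group of infinite rank.
\end{theorem}

\noindent If $K$ has a non-separating 1-handle, then the 2-sphere linking the core of that handle satisfies (b): it links a loop in $K$ that runs once over the handle. A ribbon link either has such a handle or consists of spheres. Hence:

\begin{cor}
The conclusion of Theorem \ref{main} holds for all split links of 2-spheres and all split ribbon surface links. In particular it holds for all unlinks of orientable surfaces.
\end{cor}

\begin{remark}
The two cases arise for different reasons. In case (b) our families of spheres are detected by their homotopy classes as maps. In case (a) they are null-homotopic as families of maps, because they come from diffeomorphisms of $S^1\times B^3$, whose space of self-maps rel boundary is contractible. We do not know whether the theorem holds for split surface links satisfying neither (a) nor (b).
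\end{remark}

\noindent Case (b) uses higher versions of the barbell diffeomorphism of Budney and Gabai \cite{BG}; for $k=0$ the construction is close to that of \cite{KNT2}. Case (a) uses Tatsuoka's idea of passing to a finite cover and filling in boundary components, together with the next proposition.

Put $N=S^1\times B^3$. Call a compact connected oriented 4-manifold $W$ with $\partial W=S^1\times S^2$ \emph{admissible} if $H^1(W;\Z)\to H^1(\partial W;\Z)=\Z$ is an isomorphism and, for every prime $p$, the associated $p$-fold cyclic cover has the real homology of a circle. The \emph{degree} of an embedding $N\to W$ is the value of the generator of $H^1(W;\Z)$ on the core circle.

\begin{prop}\label{detect}
Let $k\ge0$ and $r\ge1$. There are $\varphi_1,\dots,\varphi_r\in\pi_k\Diff_\partial(N)$ and, for each admissible $W$, homomorphisms $Z_1,\dots,Z_r\colon\pi_k\Diff_\partial(W)\to\R$ with the following property. If $\iota\colon N\to W$ is an embedding of degree $d\in\{0,1,2,-3\}$, then $Z_a(\iota_*\varphi_{a'})\ne0$ if and only if $a=a'$ and $d=1$.
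\end{prop}

\noindent The $Z_a$ are twisted versions of Kontsevich's characteristic classes \cite{Ko2}. Watanabe studied such twisted classes for the theta graph \cite{Wa2}. The $\varphi_a$ come from his graph surgery \cite{Wa1}, and the evaluation follows the localization method of Kuperberg--Thurston \cite{KT} and Lescop \cite{Le}, as adapted in \cite{Wa1}. To treat all degrees at once we sum over planar graphs whose simple cycles all have nonzero holonomy. No cycle of such a graph can collapse, so there are no hidden faces and no framing is needed. Section 3 gives the full construction.

\medskip
\noindent\textbf{Conventions.} Everything is smooth, and embeddings between 4-manifolds preserve orientation. Cohomology has real coefficients unless indicated. $\Diff_\partial(M)$ consists of the diffeomorphisms that are the identity near $\partial M$. We fix $k\ge0$ and write $\cD(M)=\pi_k\Diff_\partial(M)$. An embedding $\iota$ induces $\iota_*$ by extension by the identity. Classes coming from $\cD(B^4)$ are central and do not depend on the choice of ball. Stacking along $N=S^1\times B^2\times I$ shows that $\cD(N)$ is abelian and that $B\Diff_\partial(N)$ is a homotopy associative $H$-space.

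\section{Proof of Theorem 2}

\noindent Let $X$ be the exterior of $K$. The sphere $\Sigma$ cuts $X$ into a piece $L$ on the side of $K_1$ and a piece $R$ on the side of $K_2$. By isotopy extension, the map $\Diff_\partial(X)\to\cS(K)$, $f\mapsto f(\Sigma)$, is a fibration. Its fiber is the stabilizer $\operatorname{Stab}$ of $\Sigma$.

\begin{proof}[Proof in case (a), assuming Proposition \ref{detect}]
Our diffeomorphisms will be supported near two circles, which can be chosen to miss any given surface. Deleting components of $K$ only enlarges $\cS(K)$. So we may assume that $K_1$ and $K_2$ are 2-spheres. Let $X_i\supset X$ be the exterior of $K_i$ and let $\mu_i$ be a meridian of $K_i$. Let $\alpha\subset X$ be an arc from $\partial X_1$ to $\partial X_2$ that crosses $\Sigma$ once.

Choose disjoint embeddings $\gamma,\gamma_0\colon N\to X\setminus\alpha$, where $\gamma_0$ lies in a small ball and the core of $\gamma$ represents
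\[
\mu_1\cdot\mu_2\mu_1^{2}\mu_2^{-1}\cdot\mu_2^2\mu_1^{-3}\mu_2^{-2}.
\]
Frame them so that they are isotopic in $S^4$. The displayed word is trivial in $\pi_1X_1$ and in $\pi_1X_2$. Homotopic circles in a 4-manifold are isotopic, and the two framings of a circle are distinguished by the spin structure of $S^4$. Hence $\gamma$ and $\gamma_0$ are isotopic in each $X_i$. So the homomorphism
\[
\Phi\colon \cD(N)\to\cD(X),\qquad\Phi(\varphi)=\gamma_*(\varphi)\,\gamma_{0*}(\varphi)^{-1},
\]
becomes trivial on extending to $X_1$, to $X_2$, or to $S^4$.

\smallskip
\emph{Step 1: the image of $\Phi$ has infinite rank.} Take the 3-fold cyclic cover of $X$ given by linking number with $K_2$. It contains three copies of $L$ and has four boundary components. Fill in all of these by copies of $S^2\times B^2$, except for one lift of $\partial X_1$. The result is $W=X_1\#Y$, where $Y$ is the 3-fold branched cover of $K_2$. A cyclic cover of prime order of a homology circle is a rational homology circle, a standard consequence of the Milnor exact sequence. So $Y$ is a rational homology sphere and $W$ is admissible.

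Consider the subgroup of $\cD(X)$ of classes with a lift that fixes the whole boundary of the cover. It contains the image of $\Phi$, and lifting and extending defines a homomorphism $\Theta$ from it to $\cD(W)$. The three lifts of $\gamma$ have degrees $1,2,-3$ in $W$, and those of $\gamma_0$ have degree $0$. By Proposition \ref{detect}, the $r\times r$ matrix $\big(Z_a(\Theta\Phi\varphi_{a'})\big)$ is diagonal and invertible. Since $r$ is arbitrary, Step 1 follows.

\smallskip
\emph{Step 2: the classes in the image of $\Phi$ that come from $\pi_k\operatorname{Stab}$ form a finitely generated group.} Restriction to $\Sigma$ maps $\pi_k\operatorname{Stab}$ to $\pi_k\Diff^+(S^3)$, which is the finitely generated abelian group $\pi_kSO(4)$ by \cite{Ha}. Elements of the kernel are products $f_Lf_R$ with $f_L\in\cD(L)$ and $f_R\in\cD(R)$. Let $T\subset\cD(X)$ be the finitely generated image of $\pi_{k+1}SO(4)$ under twisting a collar of $\Sigma$. It suffices to show that every $f=f_Lf_R$ in the image of $\Phi$ lies in $T$.

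Extend $f_L$ and $f_R$ over their hemispheres to get $g_L,g_R\in\cD(B^4)$. Since $f$ is trivial in $S^4$, so is $g_Lg_R$. The map $\cD(B^4)\to\pi_k\Diff(S^4)$ is injective, because the evaluation fibration $\Diff^+(S^4)\to SO(5)$ has a section. Thus $g_Lg_R=1$.

Regard $g_R$ as supported in a small ball in $L$. Then $f_Lg_R\in\cD(L)$ becomes trivial in $X_1$, because $f$ does. Now $X_1$ is the union of $L$ and a ball, so restriction to that ball gives an exact sequence
\[
\pi_{k+1}\operatorname{Fr}(X_1)\xrightarrow{\ \operatorname{push}\ }\cD(L)\to\cD(X_1),
\]
where $\operatorname{Fr}$ is the oriented frame bundle. So $f_Lg_R=\operatorname{push}(u_L)$ for some $u_L$. Likewise $f_Rg_L=\operatorname{push}(u_R)$. Therefore $f=\operatorname{push}(u_L)\operatorname{push}(u_R)$ in $\cD(X)$.

Applying $f$ to $\alpha$ gives a family of paths with fixed endpoints, and so an element of $\pi_{k+1}X$. This element is trivial because $\gamma$ and $\gamma_0$ miss $\alpha$. Its image in $\pi_{k+1}X_1$ is, up to sign, the projection of $u_L$, since $R$ lies in a ball in $X_1$. So $u_L$ comes from $\pi_{k+1}SO(4)$, which means $\operatorname{push}(u_L)\in T$. The same holds for $u_R$, and so $f\in T$.

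\smallskip
By the exact sequence of the fibration, the quotient of the image of $\Phi$ by the subgroup of Step 2 injects into $\pi_k\cS(K)$. It injects as a group if $k\ge1$ and as a set if $k=0$. This quotient is abelian of infinite rank.
\end{proof}

\begin{proof}[Proof in case (b)]
Let $S$ be the given sphere. By Alexander duality, $H_2(X;\Z)$ is the direct sum of the free abelian groups $H_2(S^4\setminus K_i;\Z)$. Say $S$ is nonzero for $i=1$. After an isotopy in $S^4\setminus K_1$ we may assume $S\subset L$. Its normal bundle is trivial. Choose a map $L\to\mathbb{CP}^\infty$ that is constant near $\Sigma$ and nonzero on $[S]$.

Orient $K_2$, and let $\overline X$ be the infinite cyclic cover given by linking number with $K_2$. It contains copies $L_j$ of $L$, for $j\in\Z$, cut off by lifts $\Sigma_j$ of $\Sigma$. Using our map on each $L_j$ and the constant map elsewhere, we get
\[
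\rho\colon\overline X\to Y=\textstyle\bigvee_{j\in\Z}\mathbb{CP}^\infty .
\]
Let $f$ be a family over $S^k$ supported in a simply connected submanifold of $X$ that misses a base point of $\Sigma$. It has a natural lift $\bar f$, and $\rho\circ\bar f|_{\Sigma_0}$ defines a class $\Psi(f)\in\pi_k\Omega^3Y=\pi_{k+3}Y$. This class is additive for families with disjoint supports. It vanishes if $f(\Sigma)$ is trivial in $\pi_k\cS(K)$, because $\rho$ is constant on every $\Sigma_j$ and $\pi_k\Omega^3Y$ injects into $\pi_k\operatorname{Map}(S^3,Y)$. So it suffices to find infinitely many families with disjoint supports and rationally independent values of $\Psi$.

Put $q=k+2$. Let $P$ be $B^3$ minus $q$ open balls, with inner boundary spheres $S_1,\dots,S_q$. In the complement of the last $q-1$ balls, take the iterated Whitehead product $z=[S_2,[S_3,\dots,S_q]]\in\pi_{k+2}$, with $z=S_2$ if $k=0$. Dragging the first ball along $z$ gives an element of $\pi_{k+1}\Diff_\partial(P)$. Using one parameter as a height, we get a level-preserving family
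\[
f\in\cD(H),\qquad H=P\times I\cong\natural_q\,S^2\times B^2.
\]
Let $D_i=\Delta_i\times I$, where $\Delta_i\subset P$ is a disk cutting off the $i$th hole. Comparing $f|_{D_i}$ with the inclusion gives $\delta_i\in\pi_{k+3}H$. The disk $\Delta_1$ is homotopic rel boundary to the union of a disk in $\partial B^3$, an arc leading to $S_1$, and $S_1$ itself. The family fixes the disk and the sphere. It moves the arc by a class $z'\in\pi_{k+2}P$ that becomes $\pm z$ when the first hole is filled. Hence $\delta_1=\pm[z',S_1]$.

Choose a set $J=\{j_1,\dots,j_q\}$ of distinct integers with $j_1=0$. Embed $H$ in $X$ as a regular neighborhood of $q$ parallel copies of $S$, joined by arcs to a point of $R$. Let the $i$th arc wind $j_i$ times around $K_2$ inside $R$ and then cross $\Sigma$ once. Thus $H\cap\Sigma=D_1\cup\dots\cup D_q$, and $\Psi(f)$ is a signed sum of images of the $\delta_i$. The $i$th term is computed in the lift of $H$ whose $l$th sphere lies in $L_{j_l-j_i}$.

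The rational homotopy Lie algebra of $\Omega Y$ embeds in $H_*(\Omega Y;\Q)=\Q\langle y_j:j\in\Z\rangle/(y_j^2)$, with Whitehead products corresponding to graded commutators. Define the \emph{$J$-part} of an element by keeping only the words in which each $y_j$, $j\in J$, occurs once and no other letter occurs. For $i\ne1$, the term $\delta_i$ involves only letters indexed by $J-j_i\neq J$, so it has no $J$-part. Terms of $z'$ involving $S_1$ give words with $y_0$ repeated. So the $J$-part of $\Psi(f)$ is a nonzero multiple of the nonzero commutator $[[y_{j_2},[\dots,y_{j_q}]],y_0]$. The $J'$-part of $\Psi(f)$ vanishes for every $q$-element set $J'$ that is not a translate of $J$.

Now take infinitely many sets $J$, no two of them translates, and disjoint embeddings of $H$. The resulting values of $\Psi$ are independent.
\end{proof}

\section{Proof of Proposition 5}

\noindent Put $m=k+1$, so that $\cD(W)=\pi_mB\Diff_\partial(W)$. Let $p$ be a prime, to be chosen in \S\ref{choice}.

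\subsection{Propagators}
Let $\Delta$ be a cooriented, properly embedded submanifold of codimension 4 in an oriented manifold $Y$. The real blow-up of $Y$ along $\Delta$ replaces $\Delta$ by its normal $S^3$-bundle. A \emph{Gauss form} is a closed 3-form on the blow-up with integral 1 over each of these 3-spheres.

Suppose that a Gauss form is given outside a compact subset of $Y$. By a partition of unity, extend it to a form $\omega$ with fiber integrals 1, not necessarily closed. Then $d\omega$ has compact support and zero fiber integral. By the Gysin sequence, forms with these two properties compute $H^*_c(Y)$. So $d\omega$ defines an \emph{obstruction} in $H^4_c(Y)$, whose pairing with a closed form $\zeta$ is $\int d\omega\wedge\zeta$. If the obstruction vanishes, subtracting a primitive gives a Gauss form that agrees with the given one outside a compact set.

Attach a cylindrical end to $W$ and let $\overline W$ be the $p$-fold cyclic cover, with deck generator $t$. Its end is $[0,\infty)\times S^1\times S^2$. Let $s$ be the first coordinate, extended by zero, and let $d\theta$ and $\vol$ be the unit volume forms of $S^1$ and $S^2$. Admissibility gives $H^i_c(\overline W)=0$ for $i<3$. Elements of $\Diff_\partial(W)$ lift uniquely to $\overline W$ as the identity on the end. So a $\Diff_\partial(W)$-bundle over a compact oriented manifold $B$ gives a $\overline W$-bundle $E\to B$ with a free action of $t$ and a product end.

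On $(S^1\times S^2)^2$ put $\kappa(x,y)=\pm\vol_x\wedge(d\theta_x-d\theta_y)$. Then
\[
\kappa(x,y)-\kappa(y,x)=\pm(\vol_x+\vol_y)\wedge(d\theta_x-d\theta_y)
\]
is Poincar\'e dual to the diagonal. Work on $\R\times(S^1\times S^2)^2$, with first coordinate $s_x-s_y$, blown up along $\{0\}\times\text{diagonal}$. For the appropriate sign, Stokes' theorem shows that there is no obstruction to a Gauss form $\omega_{\rm cyl}$ equal to $\kappa(x,y)$ for $s_x-s_y\ge1$ and to $\kappa(y,x)$ for $s_x-s_y\le-1$. Fix one, averaged so that it is invariant under $t\times t$ and under swapping $x$ and $y$.

A \emph{propagator} for $E$ is a Gauss form $\omega$ for the diagonal in $E\times_BE$, with these two invariances, such that for some $s_0>0$:
\begin{enumerate}
\item[(P1)] $\omega=\omega_{\rm cyl}$ when $s_x,s_y\ge s_0$;
\item[(P2)] $\omega=\pm\vol_x\wedge(\beta_x-\beta_y)$ when $s_x\ge\max(s_0,s_y+1)$, where $\beta$ is a closed invariant 1-form on $E$ equal to $d\theta$ on $\{s\ge s_0\}$.
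\end{enumerate}
These conditions and symmetry prescribe $\omega$ outside a compact set. The compactly supported cohomology of $\overline W$ vanishes below degree 3, and that of $\overline W^2$ below degree 6. By the Leray spectral sequence, the obstructions to finding $\beta$ (in $H^2_c$) and $\omega$ (in $H^4_c$) vanish. After averaging, we see that propagators exist, and that any propagator over $\partial B$ extends over $B$.

\subsection{The invariants}
A \emph{planar graph} will mean a connected graph embedded in the oriented $S^2$, with all valences at least 3 and with $m+2$ faces labeled $0,\dots,m+1$, up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. Such graphs have no nontrivial automorphisms. The trivalent ones have $2m$ vertices and $3m$ edges.

The cells $\R_{>0}^{\operatorname{Edges}(G)}$, for $G$ planar, decompose the orientable manifold $\mathcal M_{0,m+2}\times\R_{>0}^{m+2}$, and boundary cells arise by contracting non-loop edges \cite[Theorem 2.1]{Ko1}. An orientation of this manifold orders the edges $e_1,\dots,e_{3m}$ of each trivalent $G$ up to even permutation, so that
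\begin{equation}\label{cycle}
\sum_{G\text{ trivalent}}\ \sum_{e_i\text{ not a loop}}(-1)^i\,G/e_i=0 .
\end{equation}
Here $G/e_i$ has the induced edge order, and an odd reordering changes the sign.

Fix $h_0,\dots,h_{m+1}\in\Z/p$ with sum zero and with no nonempty proper subsum zero. Let $h_G\in H^1(G;\Z/p)$ take the value $h_i$ on the boundary of the $i$th face. By the Jordan curve theorem,
\begin{equation}\label{jordan}
h_G\text{ is nonzero on every simple cycle of }G.
\end{equation}
Represent $h_G$ by a cocycle $c$. Let $E^G$ be the fiber power of $E$ with one point $x_v$ for each vertex $v$. An edge $e$ from $v$ to $w$ gives a map
\[
E^G\to E\times_BE,\qquad x\mapsto(x_v,t^{c(e)}x_w).
\]
Let $\Delta_e$ be the preimage of the diagonal; it is empty if $e$ is a loop. By \eqref{jordan}, for each $x$ the edges with $x\in\Delta_e$ form a forest. So the $\Delta_e$ are mutually transverse, and blowing them all up gives a manifold with corners $C_G$. On it we have the pullbacks $\omega_e$ of a propagator, and the closed form $\Omega_G=\omega_{e_1}\wedge\omega_{e_2}\wedge\cdots$.

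For trivalent $G$ the form $\Omega_G$ has compact support. Indeed, suppose that some $s(x_v)>s_0+2m+1$. Then there is a nonempty set $A$ of vertices, all with $s>s_0$, whose heights exceed all the other heights by at least 1. By (P1), each edge within $A$ contributes a 3-form in the end coordinates of $A$. By (P2), each edge leaving $A$ contributes a factor of degree 2 in these coordinates. So $\Omega_G$ has a factor of degree at least $\frac32\cdot3|A|$ pulled back from a manifold of dimension $4|A|$, and it vanishes.

If $B$ is closed of dimension $m$, then $\dim C_G=9m=\deg\Omega_G$, and we set
\[
Z_h(E)=\sum_{G\text{ trivalent}}\int_{C_G}\Omega_G .
\]
The invariances of $\omega$ make this independent of $c$ and of the directions of the edges.

Now let $B$ be compact of dimension $m+1$, and apply Stokes' theorem to each $\Omega_G$. Besides the part over $\partial B$, the boundary of $C_G$ has one face for each non-loop edge $e_i$. Away from a set of measure zero this face is an $S^3$-bundle over $C_{G/e_i}$, and the other forms $\omega_e$ are pulled back from its base. So the face contributes $(-1)^i\int\Omega_{G/e_i}$, up to a universal sign. These contributions cancel by \eqref{cycle}.

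Hence $Z_h$ is independent of the propagator and is a bordism invariant. In particular it gives a homomorphism $\cD(W)\to\R$. Rational framed bordism is rational homology, so for stably framed $B$ the number $Z_h(E)$ is a linear function of $[B]\in H_m(B\Diff_\partial(W);\Q)$.

\subsection{Two model surgeries}
For $j\in\{1,2\}$, the \emph{model of type $j$} consists of
\[
U=(S^1\times B^3)\,\natural\,(S^j\times B^{4-j}),\qquad V=U\,\natural\,(S^2\times B^2),
\]
and the parameter space $S^{j-1}$, with base point $*$. The core spheres of the three summands of $V$ are its \emph{leaves}, and the last is the \emph{main leaf}. Let $\xi,\eta,\psi$ be closed forms on $V$ dual to the leaves, of degrees $1,j,2$. We take them to be pullbacks of bump forms on the leaves, with disjoint supports. Attaching a 3-handle along the main leaf turns $V$ back into $U$.

\begin{lemma}\label{model}
There is a bundle $\widetilde V\to S^{j-1}$, with fiber $V$ over $*$ and trivialized near the boundary, and there are closed forms $\tilde\xi,\tilde\eta,\tilde\psi$ on $\widetilde V$, equal to $\xi,\eta,\psi$ near the boundary and over $*$, such that:
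\begin{enumerate}
\item[(i)] attaching the 3-handle to each fiber gives $S^{j-1}\times U$, rel boundary;
\item[(ii)] $1,\tilde\xi,\tilde\eta,\tilde\psi$ is a basis for the cohomology of each fiber;
\item[(iii)] $\int_{\widetilde V}\tilde\xi\wedge\tilde\eta\wedge\tilde\psi=\pm1$;
\item[(iv)] if $j=1$, then $\int\tilde\psi^2=0$ on both fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The 3-handle is a tube $I\times B^3$ around an arc in $U$. Extend $\xi$ and $\eta$ over it by zero. Extend $\psi$ over it as the pullback of a 2-form $\psi_0$ on $B^3$, so that $\tau=d\psi$ is a Thom form of the arc.

The Whitehead product of the two leaves of $U$ (their commutator if $j=1$) lies in $\pi_jU$. Represent it by a based $S^{j-1}$-family of paths with the same ends as the arc. By general position the paths are embedded. Thicken them to tubes that are standard near the ends and near $*$; for $j=2$ the framings close up because $U$ is spin. Let $\widetilde V$ be the complement of these tubes in $S^{j-1}\times U$. This gives (i).

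Let $\mathcal T\cong S^{j-1}\times I\times B^3$ be the union of slightly thicker tubes. All the corrections below have compact support in $(S^{j-1}\setminus *)\times\operatorname{int}U$. Relative to its ends and the fiber over $*$, the cohomology of $\mathcal T$ is $\R$, in degree $j$, and is measured by integration over $S^{j-1}\times I$. Whitehead products are null-homologous, so $\xi=du$ and $\eta=dw$ on $\mathcal T$. Extend $u$ and $w$, and put $\tilde\xi=\xi-du$ and $\tilde\eta=\eta-dw$. These vanish on $\mathcal T$.

Let $\tilde\tau$ be $d\psi_0$ in the coordinates of $\mathcal T$. For the same reason, $\tilde\tau-\tau=d\sigma$ for some $\sigma$. On $\mathcal T$ the form $\psi+\sigma-\psi_0$ is closed. After changing $\sigma$ by an exact form, $\tilde\psi=\psi+\sigma$ equals $\psi_0+\epsilon$ on $\mathcal T$. Here $\epsilon=0$ if $j=1$, and $\epsilon$ is a multiple of a bump 2-form on $S^1\times I$ if $j=2$. In the second case Stokes' theorem gives $0=\int_{\partial\widetilde V}\tilde\psi^2=\pm2\int\epsilon$, so again $\epsilon=0$. Thus the three forms are standard near $\partial\widetilde V$. The Gysin sequence of the arc gives (ii).

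Since $\xi\wedge\eta=0$, we have $\tilde\xi\wedge\tilde\eta=d(\tilde\xi\wedge w-u\eta)$. Integration by parts on $S^{j-1}\times U$ gives
\[
\int_{\widetilde V}\tilde\xi\wedge\tilde\eta\wedge\tilde\psi
=\pm\int\tilde\tau\wedge u\eta=\pm\int_{S^{j-1}\times I}u\eta .
\]
Pass to the infinite cyclic cover of $U$ on which $\xi$ is exact. There $u$ is the restriction of a primitive $\bar u$ of $\xi$, and $\bar u\eta$ is closed. The lifted Whitehead product is homologous to the difference of two consecutive lifts of the leaf $S^j$. So the integral is $\pm1$, which is (iii).

For (iv), work in a thin shell around the nonstandard tube. Wedge a bump 1-form in the radial direction with one in the $I$ direction. The result is closed, has square zero, is supported where $\tilde\xi=\tilde\eta=0$, and has integral $\pm1$ against $\tilde\psi$. Adding a suitable multiple of it to $\tilde\psi$ achieves (iv) and preserves the other properties.
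\end{proof}

\subsection{The families}
Let $\Gamma$ have vertices $v\in\Z/2m$, with one edge from $v$ to $v+1$ for $v$ odd and two for $v$ even. Draw it in $S^2$ as a necklace with $m$ bigons and label its faces $F_0,\dots,F_{m+1}$. It has no bridges, and each face is bounded by a simple cycle.

Fix $g\in H^1(\Gamma;\Z)$. In $N$ choose disjoint 3-balls $D_e$, one for each edge, and points $q_v$, one for each vertex. For each edge $e$ from $v$ to $v+1$, choose an arc from $q_v$ to $\partial D_e$, and a null-homotopic loop at $q_{v+1}$ that crosses $D_e$ once transversely. There are to be no other intersections. Following the arc, the ball and then the loop defines a map $\Gamma\to N$. Deleting the balls does not change $\pi_1N$, so we can arrange that this map pulls the generator of $H^1(N;\Z)$ back to $g$.

Let $V_v$ be a thin regular neighborhood of the arcs, loops and spheres $\partial D_e$ attached to $q_v$. It is a model of type 1 for $v$ odd and of type 2 for $v$ even; in type 2 choose either sphere as the main leaf. Let $B_v$ be its parameter space. Replacing every $V_v$ by $\widetilde V_v$ gives a bundle over $B=\prod_vB_v$, which is a union of $m$-dimensional tori. Write $b_v$ for the coordinate in $B_v$.

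This bundle is trivial over each set $\{b_{v+1}=*\}$. Indeed, the ball spanning the main leaf of $V_v$ meets none of the other pieces except $V_{v+1}$, which is unaltered over this set. Its neighborhood is a 3-handle, so by Lemma \ref{model}(i) the surgery at $v$ can be omitted. Then the surgery at $v-1$ can be omitted, and so on around the necklace.

Each component of $B$ meets such a set, so all the fibers are $N$ and we have a map $B\to B\Diff_\partial(N)$. This map is null-homotopic on every proper coordinate subtorus, so the image of $[B]$ is a primitive homology class. For a connected homotopy associative $H$-space, the rational Hurewicz map is an isomorphism onto the primitives \cite[Appendix]{MM}. Hence a positive multiple of the image of $[B]$ is the Hurewicz image of a class $\varphi_g\in\cD(N)$.

\subsection{Evaluation}
Implant this family in $W$ along an embedding of degree $d$, and let $E\to B$ be the resulting $\overline W$-bundle.

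\begin{lemma}\label{count}
$Z_h(E)$ is a sum of terms $\pm p$, one for each pair consisting of a trivalent planar graph $G$ and an isomorphism of abstract graphs $G\to\Gamma$ that pulls $d\cdot g \bmod p$ back to $h_G$.
\end{lemma}

\begin{proof}
Let $\overline\Gamma$ be the $p$-fold cover of $\Gamma$ given by $d\cdot g$. Its vertices $\bv$ index the lifts $V_\bv\subset\overline W$ of the $V_v$. Add collars to get disjoint, equivariant enlargements $V_\bv\subset V'_\bv\subset V''_\bv$. Write $\eta_{\bv,0},\dots,\eta_{\bv,3}$ for the forms $1,\xi,\eta,\psi$, extended over the collars. Write $c_{\bv,0},\dots,c_{\bv,3}$ for the dual cycles, namely a point and the leaves.

\emph{A propagator adapted to the family.} On forms on $V'_\bv$ define the chain map
\[
\Pi_\bv\zeta=\sum_i\Big(\int_{c_{\bv,i}}\zeta\Big)\eta_{\bv,i}.
\]
It induces the identity on cohomology. By Hodge theory there is a continuous operator $Q_\bv$ with $1-\Pi_\bv=dQ_\bv+Q_\bv d$. Choose cutoff functions $\chi_\bv$, equal to 1 near $V_\bv$ and supported in $\operatorname{int}V'_\bv$, making all choices equivariantly. Put
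\[
Q=\textstyle\sum_\bv\chi_\bv Q_\bv,\qquad \cP=1-dQ-Qd .
\]
The chain map $\cP$ equals $\Pi_\bv$ near $V_\bv$ and is the identity outside the $V'_\bv$. Replacing $\eta_{\bv,i}$ by $\tilde\eta_{\bv,i}$ over each $\widetilde V_\bv$ turns it into a chain map $\widetilde\cP\colon\Omega^*(\overline W)\to\Omega^*(E)$, with $\widetilde\cP1=1$.

Let $\omega_0$ be a propagator for $\overline W$, viewed as a bundle over a point. Apply $\widetilde\cP$ to it in each variable. The result $\omega$ is defined on pairs $(x,y)$ that do not lie in the same $\widetilde V'_\bv$. There it is an invariant Gauss form, and it satisfies (P1) and (P2) with $\beta$ replaced by $\widetilde\cP\beta$.

We must extend $\omega$ over the fiber square of $\operatorname{int}\widetilde V''_\bv$, regarded as a bundle over $B_v$. By Lemma \ref{model}(ii), the compactly supported cohomology of its fibers vanishes below degree 4. So the obstruction can be tested on one fiber over each component of $B_v$. Over $*$ we have
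\[
\omega=\omega_0-d\big((Q\otimes1+\cP\otimes Q)\omega_0\big).
\]
The form being differentiated vanishes near the diagonal wherever it is defined. Cutting it off gives an extension.

There remains the second fiber in type 1. Here the obstruction is detected by pairing with $\tilde\psi_x\wedge\tilde\psi_y$. By Stokes' theorem this pairing is
\[
\pm\int_{\partial(V''\times V'')}\omega\wedge\tilde\psi_x\wedge\tilde\psi_y\ \pm\int_{V''}\tilde\psi^2,
\]
where $V''$ denotes the fiber. The integrands agree with those over $*$ except where a point lies in the surgered piece. In that variable $\omega$ is a combination of the $\tilde\eta_{\bv,i}$. So for both fibers those regions contribute multiples of the integral of $\tilde\psi^2$ over the piece, which is zero by Lemma \ref{model}(iv). The obstruction therefore vanishes here too.

Extend over one lift for each $v$, symmetrize, and transport by $t$. We obtain a propagator $\omega$ with two properties.
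\begin{enumerate}
\item Near $(x,y)$ it is pulled back from the family without the parameter $b_v$, unless $x$ or $y$ lies in a lift of $\widetilde V_v$, or both lie in the same lift of $\widetilde V''_v$.
\item On $\widetilde V_\bv\times\widetilde V_\bw$, for $\bv\neq\bw$, it is $\sum_{i,l}\pm\big(\int_{c_{\bv,i}\times c_{\bw,l}}\omega_0\big)\,\tilde\eta_{\bv,i}(x)\wedge\tilde\eta_{\bw,l}(y)$.
\end{enumerate}
In (2) only products of a circle and a 2-sphere contribute. By Stokes' theorem, the period is $\pm$ the intersection number of the circle with the lifted ball $D_e$ bounded by the sphere. So the sum has one term, with coefficient $\pm1$, for each edge of $\overline\Gamma$ joining $\bv$ and $\bw$.

\emph{Localization.} A region of $C_G$ on which the integrand is independent of some $b_v$ contributes zero. This is by dimension if $B_v=S^1$, and by cancellation if $B_v=S^0$. By (1) we may therefore assume that some point of the configuration lies over each $V''_v$. There are $2m$ points, so exactly one does. Then no edge has both ends in the same lift of a $V''_v$; for loops this uses \eqref{jordan}. By (1) again, we may assume that each point lies in a lift of its $\widetilde V_v$.

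Now expand $\Omega_G$ using (2). Each term assigns a leaf to each half-edge of $G$, and loops contribute zero. Each lifted leaf links exactly one other. So if two half-edges at a vertex used the same leaf, their edges would form a 2-cycle on which $h_G$ vanishes, contrary to \eqref{jordan}. Each vertex therefore uses all three of its leaves. Thus the terms correspond to isomorphisms $G\to\Gamma$, together with an equivariant lift from the cover of $G$ given by $h_G$ to $\overline\Gamma$. Each term integrates to $\pm1$ by Lemma \ref{model}(iii). An isomorphism has $p$ lifts if it pulls $d\cdot g$ back to $h_G$, and none otherwise. These lifts differ by deck transformations, so they contribute equally.
\end{proof}

\subsection{Choice of holonomies}\label{choice}
Put $\ell=3m+5$ and take a prime $p>\ell^{(m+1)(r+1)+1}$. For $1\le a\le r$ put
\[
h^a_i=\ell^{(m+1)a+i}\quad(1\le i\le m+1),\qquad h^a_0=-\textstyle\sum_{i\ge1}h^a_i .
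\]
No nonempty proper subsum of $h^a$ vanishes mod $p$. Let $g^a\in H^1(\Gamma;\Z)$ take the value $h^a_i$ on $\partial F_i$. Set $Z_a=Z_{h^a}$ and $\varphi_a=\varphi_{g^a}$.

Let $d\in\{0,1,2,-3\}$, and suppose that an isomorphism $G\to\Gamma$ pulls $d\cdot g^{a'}$ back to $h^a_G$. Fix $i\ge1$. The boundary of the $i$th face of $G$ maps to a 1-cycle in $\Gamma$ with edge coefficients in $\{0,\pm1\}$. Write this cycle as $\sum_jn_j\partial F_j$ with $n_0=0$. The coefficients of adjacent faces differ by at most 1, so $|n_j|\le m+1$. We have
\[
d\sum_{j\ge1}n_jh^{a'}_j-h^a_i\equiv0\pmod p .
\]
The left side is a combination of distinct powers of $\ell$ with coefficients of absolute value at most $3m+4<\ell$. Its absolute value is less than $p$, so it is zero, and hence every coefficient is zero. This forces $a=a'$ and $dn_j=\delta_{ij}$, and so $d=1$.

Thus the boundary of the $i$th face of $G$ maps to $\partial F_i$ as a chain for each $i\ge1$, and then also for $i=0$. Since there are no bridges, no face runs over an edge twice. Since each $\partial F_i$ is a simple cycle, the chain determines the boundary walk. So our isomorphism is one of labeled planar graphs. When $a=a'$ and $d=1$, there is exactly one such pair of a planar graph and an isomorphism, namely $\Gamma$ and the identity.

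By Lemma \ref{count}, $Z_a(\iota_*\varphi_{a'})$ is a nonzero multiple of $p$ if $a=a'$ and $d=1$, and is zero otherwise. This proves Proposition \ref{detect} and completes the proof of Theorem \ref{main}. \qed

\end{document}
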